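\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{mathtools,amsfonts,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\kT}{\mathfrak{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Optimal asymptotics and limit shape for bases of triangular bootstrap percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $t_n$ be the number of percolating sets of minimum size, or bases, for bootstrap percolation on the triangular grid of side $n$. Elvey Price, Schabanel and Th\'evenin proved that $t_n\sim c\,n!\,e^{\sqrt{12n}}n^{5/12}$. We extend this to a complete expansion in powers of $n^{-1/2}$, prove that the expansion diverges, and find its exact rate of divergence. Truncated at its least term and corrected by a multiple of $n^{2/3}$, it gives $t_n/n!$ up to $O(n^{5/12})$. This is a relative error of $O(e^{-\sqrt{12n}})$, and we show that it is sharp. We then find the limit shape of a uniform random basis, the size of its cores, and the permuton limit of $3$-permutations avoiding $(12,12)$ and $(231,312)$.
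\end{abstract}

\section{Introduction}

Let $\kT_n=\{p\in\mathbb Z_{\ge0}^3: p_1+p_2+p_3=n-1\}$ be the triangular grid of size $n$, and let $\be_1,\be_2,\be_3$ be the unit vectors. In triangular bootstrap percolation, a set containing two points of an upward triangle $\{q+\be_1,q+\be_2,q+\be_3\}$ acquires the third. A \emph{basis} of size $n$ is a set of $n$ points from which all of $\kT_n$ is eventually filled. We write $t_n$ for the number of bases of size $n$.

Salo and Schabanel \cite{SS23} determined $t_n$ up to an exponential factor. Elvey Price, Schabanel and Th\'evenin \cite[Theorem 1]{EST} then proved that, for some $c>0$,
\begin{equation}\label{eq:EST}
t_n\sim c\,n!\,e^{\sqrt{12n}}n^{5/12}.
\end{equation}
To our knowledge, nothing more precise has been proved. In particular, the expansion in powers of $n^{-1/2}$ behind their estimate $c\approx0.00098107546$ is an assumption \cite[Section 3.3]{EST}. Our main result accounts for the whole stretched exponential part of $t_n/n!$.

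\begin{thm}\label{thm:main}
There are rational numbers $a_0=1,\ a_1=223/24,\ a_2,\ldots$, given by the recurrence \eqref{eq:arec}, and a real constant $c'$ such that
\begin{equation}\label{eq:main}
\frac{t_n}{n!}=c\,e^{\sqrt{12n}}n^{5/12}\sum_{0\le k\le\sqrt{12n}}\frac{a_k}{(12n)^{k/2}}+c'n^{2/3}+O(n^{5/12}).
\end{equation}
Moreover, $a_k\sim-\sigma\,\Gamma(k+\frac12)$ for some $\sigma>0$, and the error term in \eqref{eq:main} is not $o(n^{5/12})$.
\end{thm}

It follows that, for every fixed $N$,
\begin{equation}\label{eq:fixed}
t_n=c\,n!\,e^{\sqrt{12n}}n^{5/12}\Big(\sum_{k<N}\frac{a_k}{(12n)^{k/2}}+O(n^{-N/2})\Big).
\end{equation}

\paragraph{Random bases.}
Section 7.1 of \cite{EST} asks three questions about a uniform random basis of size $n$, and we answer them. The first is about its $k$-core, which is what remains once parts of size at most $k$ can no longer be cut off (see Section \ref{sec:defs}). It is suggested there that the mean size of the core may be bounded for $k\ge2$. This is true for $k\ge3$ and false for $k=2$.

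\begin{thm}\label{thm:cores}
Let $\kappa_{k,n}$ be the size of the $k$-core of a uniform basis of size $n$, and let $n\to\infty$.
\begin{itemize}
\item[(i)] $\kappa_{1,n}/n$ converges in distribution to the uniform law on $[0,1]$.
\item[(ii)] $\kappa_{2,n}$ has a limit law $\nu_2$ with $\nu_2(m)\sim5m^{-2}$, and $\EE\kappa_{2,n}\sim5\log n$.
\item[(iii)] For $k\ge3$, $\kappa_{k,n}$ has a limit law $\nu_k$ with $\nu_k(m)\sim\sqrt3\,m^{-5/2}$, and $\EE\kappa_{k,n}$ converges.
\end{itemize}
\end{thm}

The second question is about the density of points.

\begin{thm}\label{thm:shape}
For a uniform basis $\beta$ of size $n$, the measure $\frac1n\sum_{p\in\beta}\delta_{p/n}$ converges weakly, in probability, to the measure with density
\[\frac1{2\,(1-3\min(p_1,p_2,p_3))}\]
with respect to the uniform probability on the triangle $\{p\in\mathbb R_{\ge0}^3:p_1+p_2+p_3=1\}$.
\end{thm}

\paragraph{Pattern avoiding 3-permutations.}
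A $3$-permutation is a pair $(\sigma_1,\sigma_2)$ of permutations of the same size, seen as the set of points $(i,\sigma_1(i),\sigma_2(i))$. It avoids a pattern if no subset of its points is ordered like the pattern in all three coordinates. By a bijection of Schabanel \cite{Sch}, $t_n$ also counts the $3$-permutations of size $n$ avoiding $(12,12)$ and $(231,312)$. The third question is whether these have a permuton limit in the sense of Borga and Lin \cite{BL}. For the larger class avoiding only $(12,12)$, the limit was found by Elvey Price and Park \cite{EP}. Ours is different, and is carried by three flat triangles.

\begin{thm}\label{thm:permuton}
Let $(\sigma_1,\sigma_2)$ be uniform in $Av_n((12,12),(231,312))$. Then $\frac1n\sum_i\delta_{(i,\sigma_1(i),\sigma_2(i))/n}$ converges weakly, in probability, to the law of
\[(1-\tau^{2/3})\,(\tfrac12,\tfrac12,\tfrac12)+\tau^{2/3}\xi,\]
where $\tau$ and $y$ are uniform on $[0,1]$, $\xi$ is a uniform cyclic shift of $(0,1,y)$, and the three choices are independent.
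\end{thm}

\paragraph{The method.}
We start from the differential equations of \cite{EST} and from \eqref{eq:EST}. In \cite{EST} one of the unknown series is truncated, which leaves a polynomially small relative error. We linearise the equations instead, and the error becomes exponentially small. This treatment of factorially divergent series goes back to Bender \cite{Ben}; see also Borinsky \cite{Bor}.

Truncation at the least term is a classical idea \cite{Din}, justified for classes of differential equations by Costin and Kruskal \cite{CK}. Our recurrence has unbounded order, so we argue directly, with a refinement of the dichotomy of \cite[Section 5]{EST}. Sharpness amounts to the non-vanishing of a Stokes constant, which we derive from a positivity property of the equations.

\paragraph{Structure of the paper.}
Section \ref{sec:defs} recalls what we use from \cite{EST}. Section \ref{sec:lin} linearises the equations, and Section \ref{sec:formal} studies the formal solution. Section \ref{sec:stab} contains a stability result, which leads to Theorem \ref{thm:main} in Section \ref{sec:proof} and to Theorems \ref{thm:cores}--\ref{thm:permuton} in Section \ref{sec:random}.

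\section{Definitions}\label{sec:defs}

Directions are taken modulo $3$. Let $\beta_1,\beta_2$ be bases of sizes $s,j\ge1$. Their \emph{sum} in direction $i$ with \emph{shift} $h\in\{0,\ldots,s\}$ is the basis
\[\beta=(\beta_1+j\be_i)\cup\big(\beta_2+h\be_{i+1}+(s-h)\be_{i+2}\big).\]
We call $(\beta_1,\beta_2)$ a \emph{cut} of $\beta$, with \emph{second part} $\beta_2$. A non-empty basis with no cut in direction $i$ is \emph{indivisible} in that direction. Let $T=\sum t_nz^n$, and let $I=\sum i_nz^n=z+z^2+5z^3+\cdots$ count the bases indivisible in a given direction. Put $\theta=z\frac{d}{dz}$ and $\Delta=\theta+1$. By \cite[Theorem 2]{EST},
\begin{align}
\Phi_1(T,I)&:=T-1-I\Delta T=0,\label{eq:1}\\
\Phi_2(T,I)&:=T-1-z+3I-3I\Delta T+3I^2\Delta^2T-I^3\Delta^3T=0.\label{eq:2}
\end{align}

Fix $k\ge1$ and remove second parts of size at most $k$ from $\beta$ for as long as possible. If a basis of size greater than $k$ remains, it does not depend on the choices made and is the \emph{$k$-core} of $\beta$. Otherwise the $k$-core is empty. Let $f_{k,m}$ count the bases of size $m\ge1$ equal to their $k$-core, and let $I_k=\sum_{j\le k}i_jz^j$. Let $t_{k,m,n}$ count the bases of size $n$ whose $k$-core has size $m\ge1$. By \cite[Section 4.2]{EST},
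\begin{align}
\sum_nt_nz^n(1-(n+1)I_k)^3&=1+z-3I_k+\sum_mf_{k,m}z^m,\label{eq:F}\\
\sum_nt_{k,m,n}z^n(1-(n+1)I_k)^3&=f_{k,m}z^m.\label{eq:Tkm}
\end{align}
These come by inclusion-exclusion from the following fact \cite[Section 3.2]{EST}. A basis with a cut in each direction of a set $D$ arises in exactly one way from a smaller basis, of size $s$ say, by attaching for each $i\in D$ a basis indivisible in direction $i$, with one of $s+1$ shifts.

Throughout, $u_n=t_n/n!$, $E_n=e^{\sqrt{12n}}n^{5/12}$ and $\Gamma_k=\Gamma(k+\frac12)$. The constant $C$ may change from line to line. On sequences, $Sr_n=r_{n-1}$ and $\nabla=1-S$.

\section{Linearisation of the differential equations}\label{sec:lin}

\subsection{A linear recurrence}

Define a series $H$ and a differential operator $\cL$ by
\begin{align*}
H&=\frac{3(\Delta T-1-2I\Delta^2T+I^2\Delta^3T)}{\Delta T}=6z^3+O(z^4),\\
\cL&=1-3I\Delta+3I^2\Delta^2-I^3\Delta^3-H(1-I\Delta).
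\end{align*}
The \emph{symbol} of $\cL$ is $(1-wI)^3-H(1-wI)=\sum_jP_j(w)z^j$, where $\deg P_j\le\min(j,3)$. We associate with it the difference operator
\[Q=\sum_{0\le j\le\sqrt n}q_j(n)S^j,\qquad q_j(n)=\frac{P_j(n-j+1)}{n(n-1)\cdots(n-j+1)}.\]

\begin{lemma}\label{lem:lin}
For $j\ge1$ and complex $n$ with $|n|\ge2j$,
\begin{equation}\label{eq:qbound}
|q_j(n)|\le C|n|^3\Big(\frac{3j}{2|n|}\Big)^j.
\end{equation}
Furthermore, $(Qu)_n$ tends to $0$ faster than any power of $n$.
\end{lemma}

\begin{proof}
Call a series $F$ \emph{tame} if $|F_m|\le m!\,e^{o(m)}$. By \eqref{eq:EST}, $T$ and $I$ are tame. Tame series form a ring closed under $\Delta$. If $F$ is tame and $F_0=1$, then $1/F$ is tame. Indeed, for $\varepsilon>0$ the numbers $g_m=|[z^m]F^{-1}|/(m!\,e^{2\varepsilon m})$ satisfy
\[g_m\le C\max_{i<m}g_i\sum_{j=1}^me^{-\varepsilon j}\binom mj^{-1},\]
and the sum tends to $0$. So $H$ is tame, and \eqref{eq:qbound} follows from $\binom{|n|}j\ge(|n|/j)^j$.

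Fix $n$ and split each series as $F=F_-+F_+$, where $F_-$ collects the terms of degree at most $n/2$. Modulo $z^{n+1}$, a product of two series with index $+$ vanishes. Expanding \eqref{eq:1} and \eqref{eq:2} around $(T,I)$ therefore gives
\begin{align*}
-\Phi_1(T_-,I_-)&\equiv(1-I\Delta)T_+-I_+\Delta T,\\
-\Phi_2(T_-,I_-)&\equiv(1-3I\Delta+3I^2\Delta^2-I^3\Delta^3)T_+-HI_+\Delta T.
\end{align*}
The first line has valuation greater than $n/2$. Hence $\cL T_+\equiv H_-\Phi_1(T_-,I_-)-\Phi_2(T_-,I_-)$.

The right-hand side is a sum of products of at most four truncated tame series. If $m_1+\cdots+m_4=n$ and all $m_i\le n/2$, then $\prod m_i!\le\lfloor n/2\rfloor!\lceil n/2\rceil!$. Taking the coefficient of $z^n$ and dividing by $n!$, we get
\[\Big|\sum_{j<n/2}q_j(n)u_{n-j}\Big|\le2^{-n+o(n)}.\]
By \eqref{eq:qbound}, the terms with $j>\sqrt n$ contribute $O(E_ne^{-\delta\sqrt n\log n})$ for some $\delta>0$.
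\end{proof}

The polynomials $P_0,\ldots,P_5$ are
\[1,\quad-3w,\quad3w^2-3w,\quad-w^3+6w^2-15w-6,\quad-3w^3+33w^2+O(w),\quad-18w^3+O(w^2).\]
Write $O(n^{-3})$ for an operator whose coefficients have absolute sum $O(n^{-3})$. Using \eqref{eq:qbound} for $j\ge6$,
\[Q=\nabla^3+\frac{-6S^2+9S^3-3S^4}n+\frac{-22S^3+42S^4-18S^5}{n^2}+O(n^{-3}).\]
Let $Q_k$ be the operator built in the same way from the symbol $(1-wI_k)^3$. Up to $O(n^{-3})$, we have $Q_k=Q$ for $k\ge3$, $Q_2=Q+15n^{-2}S^3\nabla^2$ and $Q_1=\nabla^3-3n^{-1}S^2\nabla-n^{-2}S^3$. So each of these operators has the form
\begin{equation}\label{eq:type}
\nabla^3-\frac3n\nabla+\frac An\nabla^2+\frac B{n^2}+\frac1n\pi_1(S)\nabla^3+\frac1{n^2}\pi_2(S)\nabla+O(n^{-3}),
\end{equation}
where $\pi_1,\pi_2$ are polynomials and $\deg\pi_1\le1$. Here $(A,B)=(3,2)$, except that $(A,B)=(6,-1)$ for $Q_1$.

\subsection{A reduced equation with positive coefficients}

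Set
\[V=T-1,\qquad J=1/I,\qquad K=1/z-J,\qquad Y=HJ^2/3,\qquad Z=\theta K+Y.\]
Then $K,Y,Z$ are power series, with $K_0=1$ and $Y_0=Z_0=0$.

\begin{lemma}\label{lem:pos}
We have
\begin{equation}\label{eq:pos}
K=\frac Iz\cdot\frac Vz\,(1+zZ),\qquad Y=V\,\theta Y+2zK\Delta K.
\end{equation}
The coefficients of $K$ and $Y$ are non-negative, and $10Z_j\le Z_{j+1}$ and $Z_j\le K_{j+1}\le t_{j+3}$ for $j\ge1$.
\end{lemma}

\begin{proof}
Denote $\theta$ by a dot. Equation \eqref{eq:1} reads $\Delta T=JV$, or $\Delta V=JV-1$. Hence
\[\Delta^2T=(J^2+\dot J)V-J,\qquad\Delta^3T=(J^3+3J\dot J+\ddot J)V-J^2-2\dot J-J.\]
Substituting into \eqref{eq:2}, and then into the definition of $H$, gives
\[V\ddot J=J^2+2\dot J+J-zJ^3,\qquad V(Y-\dot J)=J-zJ^2.\]
Since $Y-\dot J=1/z+Z$, the second identity is the first equation of \eqref{eq:pos}. Now apply $\Delta$ to that identity, and use both identities to remove $V\ddot J$ and $V(Y-\dot J)$. This gives $V\dot Y-Y=2(1-zJ)\Delta J=-2zK\Delta K$.

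Non-negativity follows from \eqref{eq:pos} by induction on the degree. Equations \eqref{eq:1}, \eqref{eq:2} and \eqref{eq:pos} give the first values:
\[\begin{array}{c|rrrrr}
j&1&2&3&4&5\\\hline
t_{j+1}&3&16&122&1188&13844\\
i_{j+1}&1&5&39&391&4653\\
K_j&4&30&302&3654&50490\\
Y_j&2&26&362&5494&90054\\
Z_j&6&86&1268&20110&342504
\end{array}\]
From $I=z+zKI$ we get $K_j\le i_{j+2}\le t_{j+2}$. Then \eqref{eq:pos} gives
\[K_{j+1}\ge Z_j+i_{j+2}+t_{j+2}\ge Z_j+2K_j,\qquad Y_{j+1}\ge jY_j+2(j+1)K_j.\]
Since $Z_j=jK_j+Y_j$, it follows that $Z_{j+1}\ge(j+1)Z_j+4jK_j+jY_j\ge10Z_j$ for $j\ge5$. The table covers $j\le4$.
\end{proof}

Let $G=\exp(-\sum_{j\ge1}K_jz^j/j)$ and $v_*=e^{-1/z}z^{-2}G$. From $\theta G=(1-K)G$ we get $|G_j|\le C^jj!$ by induction. We have $\Delta(v_*y)=v_*(J+\theta)y$. Expanding the powers of $J+\theta$ gives
\[\cL(v_*y)=-I^3v_*\big(\theta^3y+3(\dot J-Y)\theta y+\ddot Jy\big).\]
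So $\cL(v_*y)=0$ is equivalent to
\begin{equation}\label{eq:ode}
\theta^3y=3(1/z+Z)\,\theta y-(1/z-\theta^2K)\,y.
\end{equation}

\section{The divergent series}\label{sec:formal}

We use two elementary estimates. First, $\Gamma_{k-m}/\Gamma_k\le(C/k)^m$ for $1\le m\le k$. Second, if two series in $1/x$ have coefficients $A_k,B_k=O(\Gamma_k)$, then by log-convexity of $\Gamma$ their product has coefficients
\begin{equation}\label{eq:prod}
A_0B_k+A_kB_0+O(\Gamma_{k-1}).
\end{equation}

\subsection{A formal solution of the reduced equation}

Put $z=12/x^2$ and $\vartheta=x\frac d{dx}$. Then \eqref{eq:ode} becomes $\vartheta^3y=(x^2+12Z)\vartheta y+(\frac23x^2-8\theta^2K)y$. It has the formal solution $y=e^xx^{-7/6}\phi(x)$, with $\phi(x)=\sum_{k\ge0}\phi_kx^{-k}$, $\phi_0=1$ and
\begin{multline*}
2k\phi_k=(3k^2-2k+\tfrac7{12})\phi_{k-1}-(k-\tfrac56)^3\phi_{k-2}\\
-\sum_{j\ge1}12^j\Big(12Z_j\phi_{k-2j-1}-\big(12(k-2j-\tfrac56)Z_j+8j^2K_j\big)\phi_{k-2j-2}\Big).
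\end{multline*}
Terms with negative index are zero. In particular $\phi_1=19/24$.

\begin{lemma}
The sequence $\psi_k=\phi_k/\Gamma_k$ has a finite limit $\psi$.
\end{lemma}

\begin{proof}
Let $\psi_k^*=\max_{i<k}|\psi_i|$ and divide the recurrence by $k\Gamma_k$. Since $Z_j,K_j\le(Cj)^j$, the sum over $j$ contributes at most $k^{-1}\psi_k^*\sum_j(Ck)^j(C/k)^{2j+1}=O(k^{-3}\psi_k^*)$. Hence
\[2(\psi_k-\psi_{k-1})=\Big(1-\frac1{2k}\Big)(\psi_{k-1}-\psi_{k-2})+O(k^{-2}\psi_k^*).\]
By induction, $|\psi_k-\psi_{k-1}|\le Ck^{-2}\psi_k^*$. So $\psi_k^*$ is bounded and $\psi_k$ converges.
\end{proof}

\subsection{The Stokes constant is not zero}

\begin{prop}\label{prop:stokes}
We have $\psi<0$.
\end{prop}

\begin{proof}
We pass to the adjoint equation, where signs are easier to follow. If $y_1,y_2$ solve $\theta^3y=P\theta y-Ry$, then $W=y_1\theta y_2-y_2\theta y_1$ solves $\theta^3W=\theta(PW)+RW$. Apply this to the solutions $e^{\pm x}x^{-7/6}\phi_\pm$ of \eqref{eq:ode}, where $\phi_\pm(x)=\phi(\pm x)$. Then $W$ is a constant multiple of $z^{2/3}\sum\eta_kz^k$, where
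\[\sum_k\eta_kz^k=\phi_+\phi_-+\tfrac12(\phi_-\phi_+'-\phi_+\phi_-').\]
By \eqref{eq:prod}, $12^k\eta_k/\Gamma_{2k}\to2\psi-\psi=\psi$. The equation for $W$ gives $\eta_0=1$ and
\begin{equation}\label{eq:eta}
\eta_{k+1}=\mu_k\eta_k-\sum_{j=1}^k\frac{(3k+2)Z_j-j^2K_j}{3(k+1)}\,\eta_{k-j},\qquad\mu_k=\frac{(k+\frac23)^3}{3(k+1)}\ge\frac{k(k+1)}3.
\end{equation}
By Stirling's formula, $\mu_0\cdots\mu_{k-1}$ has the same order as $\Gamma_{2k}/12^k$. It is therefore enough to show that $\zeta_k=-\eta_k/(\mu_0\cdots\mu_{k-1})$ has a positive lower limit.

Since $0\le j^2K_j\le kZ_j$, the fraction inside the sum in \eqref{eq:eta} lies between $\frac23Z_j$ and $Z_j$. From the table,
\[\eta_1=\tfrac8{81},\quad\eta_2\in(-5,-4),\quad\eta_3\in(-73,-72),\quad\eta_4\in(-1220,-1210),\quad\eta_5\in(-22600,-22500).\]
So $\sum_{i=2}^510^{-i}|\eta_i|<\frac12$. Let $k\ge5$. Since $Z_{k-i}\le10^{-i}Z_k$, the terms of the sum with $k-j\le5$ add up to at least $(\frac23-\frac12)Z_k>0$. Thus $\zeta_6>0$ and, for $k\ge6$,
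\begin{equation}\label{eq:zeta}
\zeta_{k+1}\ge\zeta_k-\sum_{i=6}^{k-1}Z_{k-i}\,w_{i,k-i}\,|\zeta_i|,\qquad\text{where }w_{i,j}=\prod_{l=i}^{i+j}\frac3{l(l+1)}.
\end{equation}

We claim that $\Sigma=\sum_{i\ge6,\,j\ge1}Z_jw_{i,j}<1$. As $w_{i+1,j}/w_{i,j}\le i/(i+4)$, we have $\sum_{i\ge6}w_{i,j}\le3w_{6,j}$. For $j=1,\ldots,5$, the products $Z_jw_{6,j}$ are less than $0.023$, $0.014$, $0.007$, $0.003$ and $0.002$. For $j\ge6$ we use $Z_j\le t_{j+3}$ and
\[t_n\le\binom{n(n+1)/2}n\le B_n:=\frac1{n!}\Big(\frac{n^2+1}2\Big)^n.\]
Here $B_9w_{6,6}<0.06$, and $B_{n+1}/B_n\le\frac{e^2}2(n+1+\frac1{n+1})\le4(n+1)$ for $n\ge9$. So the successive ratios of $B_{j+3}w_{6,j}$ are at most $\frac{12(j+4)}{(j+7)(j+8)}\le\frac23$. Altogether $\Sigma\le3(0.05+0.18)<1$.

Finally, we show by induction that $\zeta_k\ge(1-\Sigma)\max_{6\le i\le k}\zeta_i$ for $k\ge6$. Let the maximum be attained at $l$. The terms $\zeta_6,\ldots,\zeta_{k-1}$ are positive, hence at most $\zeta_l$ in absolute value. Summing \eqref{eq:zeta} from $l$ to $k-1$ gives the claim. Thus $\zeta_k\ge(1-\Sigma)\zeta_6>0$.
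\end{proof}

\subsection{From the differential equation to the recurrence}

From now on $x=\sqrt{12n}$, and a function of $n$ is also seen as a function of $x$. Let $e_k(n)=e^xx^{5/6-k}$. Then $q_j(n)e_k(n-j)=e_k(n)R_{j,k}(1/x)$, where
\[R_{j,k}(y)=q_j\Big(\frac1{12y^2}\Big)\exp\Big(\frac{\sqrt{1-12jy^2}-1}y\Big)(1-12jy^2)^{5/12-k/2}.\]
This function is holomorphic at $0$ and is $O(y^{2j-6})$. So we can define polynomials $\rho_m(k)$ with rational coefficients by
\[\sum_{m\ge0}\rho_m(k)y^m=\sum_{j\ge0}R_{j,k}(y).\]
Formally, $Qe_k=\sum_m\rho_m(k)e_{k+m}$.

Let $j,k\le L$ and $|y|=\varepsilon/\sqrt L$, for a small fixed $\varepsilon$. The last two factors of $R_{j,k}$ are at most $e^{Cj}$. By \eqref{eq:qbound}, the first is $O(j^3(18\varepsilon^2)^j)$ for $j\ge3$, and it is bounded for $j\le2$. Hence
\begin{equation}\label{eq:cauchy}
\sum_{j\le L}|R_{j,k}(y)|\le C,\qquad\text{and so}\qquad|\rho_m(k)|\le(C(k+m))^{m/2}\quad(m\ge1),
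\end{equation}
by Cauchy's inequality with $L=k+m+3$. In particular $\deg\rho_7\le3$.

To find the first $\rho_m$, write $S=e^{-D}$ with $D=d/dn$. We have $De_k=6e_{k+1}-(6k-5)e_{k+2}$ and $e_k/n=12e_{k+2}$. So $n^{-i}D^l$ contributes to $\rho_m$ a polynomial of degree at most $m-2i-l$. By \eqref{eq:type}, all terms of $Q$ other than $D^3-\frac3nD$ have $2i+l\ge4$. Therefore $\rho_0=\cdots=\rho_3=0$ and
\begin{equation}\label{eq:rho}
\rho_4=-432k+O(1),\qquad\rho_5=648k^2+O(k),\qquad\rho_6=-216k^3+O(k^2).
\end{equation}

\begin{prop}\label{prop:a}
We have $\rho_4(k)=-432k$. Define $a_0=1$ and
\begin{equation}\label{eq:arec}
432\,k\,a_k=\sum_{i=1}^k\rho_{i+4}(k-i)\,a_{k-i},
\end{equation}
so that $Q\sum a_ke_k=0$ formally. Then $a_1=223/24$. The sequence $\alpha_k=a_k/\Gamma_k$ tends to $-\sigma:=e^{-3/2}\psi<0$, and $\alpha_k-\alpha_{k-1}=O(1/k)$.
\end{prop}

\begin{proof}
Let $\sum b_kx^{-k}=G(12/x^2)\phi(x)$. By \eqref{eq:prod}, $b_k/\Gamma_k\to\psi$. With $s=1/z$, the operator $\cL$ formally annihilates $se^{-s}\sum b_ke_k(s)$, which is a multiple of $v_*y$. We transport this solution by
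\[\mathcal Mf(n)=\frac1{n!}\int_1^\infty s^ne^{-s}f(s)\,ds.\]
Apply Laplace's method with $s=n\lambda(\omega)$, where $\lambda-1-\log\lambda=\omega^2/2$ and $\lambda=1+\omega+\omega^2/3+\cdots$. Writing $\omega=X/x$, we get for each fixed $k$ the asymptotic expansion
\[\mathcal Me_k\sim\frac{\sqrt{2\pi n}\,(n/e)^n}{n!}\sum_{m\ge0}\tau_m(k)e_{k+m},\qquad\tau_m(k)=\EE\Big(X^m\,[\omega^m]\,e^{X(\sqrt\lambda-1)/\omega}\lambda^{5/12-k/2}\lambda'\Big).\]
Here $X$ is a centred Gaussian variable of variance $12$. In particular $\tau_0=e^{3/2}$ and $\tau_1(0)=\frac{17}2e^{3/2}$. Expand the prefactor by Stirling's series, and let $\sum\tilde a_ke_k$ be the formal series $e^{-3/2}\sum b_k\mathcal Me_k$. Then $\tilde a_0=1$ and $\tilde a_1=\frac{19}{24}+\frac{17}2=\frac{223}{24}$.

Fix $N$, and let $f=\sum_{k\le N}b_ke_k$ and $g=se^{-s}f$. For $j\le N$ and $l\le3$, integration by parts gives
\[\int_1^\infty s^{n-1}z^j\Delta^lg\,ds=(n-j+1)^l(n-j)!\,\mathcal Mf(n-j)+O(n^2).\]
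Also $\sum_{j\le N}z^jP_j(\Delta)g=se^{-s}O(e_{N-C}(s))$, with $C$ independent of $N$. Hence $\sum_{j\le N}q_j(n)\mathcal Mf(n-j)=O(e_{N-C}(n))$. As $N$ is arbitrary, $Q\sum\tilde a_ke_k=0$ formally. The coefficient of $e_4$ shows that $\rho_4(0)=0$. So $\rho_4=-432k$ and $\tilde a_k=a_k$.

For $m\ge1$, Cauchy's inequality on $|\omega|=\varepsilon m/(k+m)$ and the bound $\EE(|X|^me^{|X|})\le(Cm)^{m/2}$ give $|\tau_m(k)|\le(C(k+m)/\sqrt m)^m$. Hence $|\tau_m(k-m)b_{k-m}|/\Gamma_k\le(C/\sqrt m)^m$, which is summable. For fixed $m$, we have $\tau_m(k)/k^m\to\EE(e^{X/2}(-X/2)^m)/m!$, and these limits add up to $1$. By dominated convergence, $\sum_m\tau_m(k-m)b_{k-m}\sim\psi\Gamma_k$. The coefficient of $n^{-j}$ in Stirling's series is $O(C^jj!)$, so by \eqref{eq:prod} the prefactor does not affect this equivalent. Thus $\alpha_k\to e^{-3/2}\psi$.

Finally, divide \eqref{eq:arec} by $216k\Gamma_k$. The term containing $\rho_7$ is $O(1/k)$. By \eqref{eq:cauchy}, the term containing $\rho_m$ is at most $k^3(C/k)^{m/2}$, and these add up to $O(1/k)$ over $m\ge8$. So $2\alpha_k=3\alpha_{k-1}-\alpha_{k-2}+O(1/k)$ by \eqref{eq:rho}, and the last claim follows by induction.
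\end{proof}

\section{A stability result for sequences}\label{sec:stab}

The next lemma separates a sequence into three modes. It is a diagonalisation in the manner of Benzaid and Lutz \cite{BeLu}, and plays the role of \cite[Section 6.1]{EST}. Fix an operator $\widetilde Q$ among $Q,Q_1,Q_2,\ldots$, with $A,B$ as in \eqref{eq:type}, and set
\[\gamma=\tfrac94-\tfrac A2-\tfrac B6,\qquad E_n^\pm=e^{\pm\sqrt{12n}}n^\gamma,\qquad E^0_n=n^{B/3}.\]
Thus $E_n^+=E_n$ and $E_n^0=n^{2/3}$, except for $Q_1$, where $E_n^+=E_n/n$.

\begin{lemma}\label{lem:modes}
For a sequence $r$, let $g=\widetilde Qr$ and $X_n=(r_n,\sqrt{n/3}\,\nabla r_n,\frac n3\nabla^2r_n)$. Let
\[U(X^0,X^1,X^2)=\big(\tfrac12(X^2+X^1),\ X^0-X^2,\ \tfrac12(X^2-X^1)\big).\]
There are invertible matrices $U_n=U+O(n^{-1/2})$ such that $W_n=(W_n^+,W_n^0,W_n^-)=U_nX_n$ satisfies, for large $n$ and $\epsilon\in\{+,0,-\}$,
\begin{equation}\label{eq:modes}
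W_n^\epsilon=\frac{E_n^\epsilon}{E^\epsilon_{n-1}}W_{n-1}^\epsilon+O\big(n^{-3/2}M_n+n|g_n|+|g_{n-1}|\big),\qquad M_n=\max_{i\le n}\|W_i\|_\infty.
\end{equation}
Moreover $r_n=W_n^++W_n^0+W_n^-+O(n^{-1/2}M_n)$. The matrices and constants do not depend on $r$.
\end{lemma}

\begin{proof}
By \eqref{eq:type}, $\nabla^3r_n=g_n+O(n^{-3/2}M_n)$. Insert this in the term $\pi_1(S)\nabla^3$ of \eqref{eq:type} and solve again for $\nabla^3r_n$. With $h_n=\sqrt{3/n}$, this gives $X_{n-1}=(1-h_n\Lambda+\Omega/n)X_n$ up to the error in \eqref{eq:modes}, where
\[\Lambda X=(X^1,X^2,X^1),\qquad\Omega X=\big(0,\ -\tfrac12X^1,\ (A-1)X^2+\tfrac B3X^0\big).\]
After conjugation by $U$, the matrix $\Lambda$ is $\mathrm{diag}(1,0,-1)$, and the diagonal of $\Omega$ is $(\frac32-\gamma,-\frac B3,\frac32-\gamma)$. The eigenvalues of $\Lambda$ are distinct, so there is a matrix $\Xi$ such that $3(\Xi\Lambda-\Lambda\Xi)$ is the off-diagonal part of $\Omega$.

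Take $U_n=(1+h_n\Xi)U$ for large $n$, and $U_n=U$ otherwise. Since $h_{n-1}-h_n=O(n^{-3/2})$, the system becomes diagonal up to $O(n^{-3/2})$. Its entries are $1\mp h_n+(\frac32-\gamma)/n$ and $1-B/(3n)$, which equal $E^\epsilon_{n-1}/E^\epsilon_n+O(n^{-3/2})$. The formula for $r_n$ follows by inverting $U$.
\end{proof}

\begin{lemma}\label{lem:green}
(i) If $g$ grows at most polynomially, then $r_n/E_n^+$ and $W^+_n/E_n^+$ have the same finite limit.

(ii) Suppose that $r_n=0$ for $n<m$, $r_m=1$, and $g_n=0$ for $n>m$. Then, uniformly in $n\ge m$,
\[r_n=\frac m6\,\frac{E_n^+}{E_m^+}\Big(1+O\big(m^{-1/2}+e^{\sqrt m-\sqrt n}\big)\Big).\]
\end{lemma}

\begin{proof}
(i) Since $\sum n^{-3/2}<\infty$, iterating \eqref{eq:modes} gives $M_n=O(E_n^+)$. So $W_n^+/E_n^+$ has increments $O(n^{-3/2})$. The other two components, divided by $E_n^+$, are multiplied at step $n$ by at most $e^{\sqrt{n-1}-\sqrt n}$, up to an error $O(n^{-3/2})$. They therefore tend to $0$.

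(ii) By (i) we may assume that $m$ is large. We have $X_m=(1,\sqrt{m/3},m/3)$, so $M_m=O(m)$ and $W_m^+=m/6+O(\sqrt m)$. Repeat the argument of (i) from $m$. Now $M_n=O(mE_n^+/E_m^+)$, and the errors divided by $E_n^+$ add up to $O(\sqrt m/E_m^+)$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Truncation at the least term}

A sharp truncation of $\sum a_ke_k$ does not solve the recurrence accurately enough. Interpolating linearly between consecutive truncations cancels the main error.

\begin{lemma}\label{lem:trunc}
There is a sequence $v$ such that $(Qv)_n=O(n^{-19/12})$ and
\[v_n=\sum_{k\le x}a_ke_k(n)+\sigma\sqrt{2\pi}\,\big(1-\{x\}+o(1)\big)x^{5/6},\]
where $\{x\}$ is the fractional part of $x=\sqrt{12n}$.
\end{lemma}

\begin{proof}
Let $v^{(N)}=\sum_{k<N}a_ke_k+(x-N)a_Ne_N$. For bounded $|x-N|$ and $|k-N|$, Proposition \ref{prop:a} and Stirling's formula give
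\[a_Ne_N\sim-\sigma\sqrt{2\pi}\,x^{5/6},\qquad a_ke_k=a_Ne_N(1+O(1/x)).\]
In this range, the $x$-derivatives of $a_ke_k$ of orders $1$ to $4$ are $O(x^{-1/6})$, because $e_k'/e_k=1-(k-\frac56)/x$. So
\[v^{(N+1)}-v^{(N)}=(x-N-1)(a_{N+1}e_{N+1}-a_Ne_N)\]
and its first four derivatives are $O(x^{-1/6})$. Let $\chi$ be smooth, equal to $0$ near $0$ and to $1$ near $1$. For $N\le x<N+1$, put $v=v^{(N)}+\chi(x-N)(v^{(N+1)}-v^{(N)})$. This is a smooth function of $x$ of the stated form.

Let $N=\lfloor x\rfloor$. We must show that $Qv=O(x^{-19/6})$. For large $n$, the operator $Q$ only involves arguments in $[x-2,x]$. If a function $f$ and its first four derivatives are bounded by $b$ on this interval, then \eqref{eq:type} gives $Qf=216x^{-3}(f'''-f')+O(bx^{-4})$. Hence
\begin{equation}\label{eq:saw}
Q(v-v^{(N)})=O(x^{-19/6}),\qquad Q\big((x-N)a_Ne_N\big)=-216x^{-3}a_Ne_N+O(x^{-19/6}).
\end{equation}

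It remains to treat $\sum_{k<N}a_ke_k$. The Taylor coefficients of $\sum_{j\le\sqrt n}R_{j,k}$ equal $\rho_m(k)$ for $m\le x/2$. By \eqref{eq:cauchy} with $L=2N$, they are $O((Cx)^{m/2})$ for all $m$. Since $a_ke_k=O(e_0)$ for $k<N$,
\[Q\sum_{k<N}a_ke_k=\sum_{k<N}\ \sum_{m\le x/2}a_k\rho_m(k)e_{k+m}+O\big(xe_0(C/x)^{x/4}\big).\]
The error is smaller than any power of $x$. By \eqref{eq:arec}, the terms with $k+m\le N+3$ cancel, up to missing terms with $m>x/2$, which obey the same error bound.

The other terms have $N+4-m\le k<N$. For them $|a_k|e_k\le C^mx^{5/6}$, so each is at most $x^{5/6}(C/x)^{m/2}$. Those with $m\ge8$ thus contribute $O(x^{-19/6})$. So do those with $m=7$, as $\deg\rho_7\le3$. There remain one term with $m=5$ and two with $m=6$. By \eqref{eq:rho}, their sum is $(648-2\cdot216)x^{-3}a_Ne_N+O(x^{-19/6})$. This cancels the main term of \eqref{eq:saw}.
\end{proof}

\subsection{The remainder}

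\begin{proof}[Proof of Theorem \ref{thm:main}]
The statements about $a_k$ are in Proposition \ref{prop:a}. Let $r=u-12^{-5/12}c\,v$. By \eqref{eq:EST}, $r_n=o(E_n)$. By Lemmas \ref{lem:lin} and \ref{lem:trunc}, $(Qr)_n=O(n^{-19/12})$. Apply Lemma \ref{lem:modes}, and set
\[w_n=n^{-2/3}W_n,\qquad F_n^\epsilon=n^{-2/3}E_n^\epsilon,\qquad N_n=\max\big(1,\max_{i\le n}\|w_i\|_\infty\big).\]
Then $F_n^0=1$ and
\begin{equation}\label{eq:w}
w_n^\epsilon=\frac{F_n^\epsilon}{F_{n-1}^\epsilon}w_{n-1}^\epsilon+O(n^{-5/4}N_n).
\end{equation}
Iterating gives $N_m\le CN_nF_m^+/F_n^+$ for $m\ge n$. By Lemma \ref{lem:green}(i), $w_m^+/F_m^+\to0$. We can therefore sum \eqref{eq:w} from infinity:
\[|w_n^+|\le CF_n^+\sum_{m>n}\frac{m^{-5/4}N_m}{F_m^+}\le Cn^{-1/4}N_n.\]
So for large $n$ we have $N_n=\max(N_{n-1},|w_n^0|,|w_n^-|)\le N_{n-1}+Cn^{-5/4}N_n$. Hence $N_n$ is bounded.

It follows that $w_n^+=O(n^{-1/4})$. By \eqref{eq:w}, $w_n^-=O(n^{-3/4})$ and $w_n^0=c'+O(n^{-1/4})$ for some $c'$. Thus $r_n=c'n^{2/3}+O(n^{5/12})$ and $\nabla r_n=O(n^{1/6})$. By Lemma \ref{lem:trunc}, the remainder in \eqref{eq:main} is
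\[(r_n-c'n^{2/3})+c\,\sigma\sqrt{2\pi}\,\big(1-\{\sqrt{12n}\}+o(1)\big)n^{5/12},\]
which is $O(n^{5/12})$. The first bracket has increments $O(n^{1/6})$. So whenever $\lfloor\sqrt{12n}\rfloor$ increases, the remainder jumps by $(c\sigma\sqrt{2\pi}+o(1))n^{5/12}$. As $\sigma>0$, it is not $o(n^{5/12})$.
\end{proof}

\section{Structure of a uniform random basis}\label{sec:random}

\subsection{Cores}

\begin{lemma}\label{lem:f}
We have $f_{1,n}\sim6n^{-2}t_n$, $f_{2,n}\sim30n^{-3}t_n$, and $f_{k,n}\sim6\sqrt3\,n^{-7/2}t_n$ for $k\ge3$.
\end{lemma}

\begin{proof}
By \eqref{eq:F} and Lemma \ref{lem:lin}, $f_{k,n}/n!=((Q_k-Q)u)_n+o(1)$. By \eqref{eq:fixed}, $\nabla^lu_n\sim(3/n)^{l/2}u_n$ for each $l$. For $k=1$, \eqref{eq:type} gives the main term $(3n^{-1}\nabla^2-3n^{-2})u_n\sim6n^{-2}u_n$.

For $k\ge2$, consider the symbol $(1-wI_k)^3-(1-wI)^3+H(1-wI)$ of $Q_k-Q$. A monomial $w^lz^j$ acts as $n^{l-j}(1+O(1/n))S^j$, and we call $j-l$ its order. By \eqref{eq:qbound}, the monomials of order at least $4$ contribute $O(n^{-4}u_n)$ in total. A monomial of order $3$ multiplied by $1-wz$ contributes $O(n^{-7/2}u_n)$. Multiplied by $(1-wz)^2$, it contributes $O(n^{-4}u_n)$.

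For $k\ge3$, the main term is therefore $6z^3(1-wz)$, which gives $6\sqrt3\,n^{-7/2}u_n$. For $k=2$, it is $15wz^3(1-wz)^2$. This acts as
\[\frac{15}{n(n-1)}\Big(\nabla^2+\frac{2S-3S^2}n+O(n^{-2})\Big)S^3,\]
which gives $30n^{-3}u_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cores}]
Let $r$ be the sequence of Lemma \ref{lem:green}(ii) for $Q_k$. By \eqref{eq:Tkm}, for $m\ge1$,
\[\PP(\kappa_{k,n}=m)=\frac{f_{k,m}}{t_m}\,\frac{u_m}{u_n}\,r_n.\]
For $k=1$, Lemmas \ref{lem:green} and \ref{lem:f} show that this is $(1+o(1))/n$, uniformly for $\varepsilon n\le m\le(1-\varepsilon)n$. This proves (i).

For $k\ge2$, it converges for each fixed $m$ by Lemma \ref{lem:green}(i). It is $O(mf_{k,m}/t_m)$ uniformly in $n$. When $m$ and $\sqrt n-\sqrt m$ tend to infinity, it is equivalent to $mf_{k,m}/(6t_m)$, that is, to $5m^{-2}$ if $k=2$ and to $\sqrt3\,m^{-5/2}$ if $k\ge3$. Summing over $m$ gives (ii) and (iii).
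\end{proof}

\subsection{Limit shape}

For each basis $\beta$, fix a \emph{chain} of sums with second parts of size $1$ or $2$ that builds $\beta$. It starts from the $2$-core, or from a basis of size at most $2$ if the core is empty. We call its sums \emph{single} and \emph{double} steps. A single step is described by its direction $i$, the size $s$ before the step, and its shift $h$.

A member of size $m$ of the chain fills a triangle $d+\kT_m\subseteq\kT_n$. Its \emph{offset} $d$ records the number of points added afterwards in each direction. An \emph{$(m,n)$-ring} consists of the offset and the set of added points, for some sequence of steps from size $m$ to size $n$. In the next two lemmas, $\beta$ is uniform of size $n$.

\begin{lemma}\label{lem:centre}
There is $m_0$ such that, with probability $1-O(1/n)$, every member of the chain of size at least $m_0$ satisfies $|d_i-d_j|\le3n^{3/4}\log n$ for all $i,j$.
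\end{lemma}

\begin{proof}
Let $\ell=n^{-3/4}$, and let $\mathcal N_s$ be the sum of $e^{\ell(d_1-d_2)}$ over all $(m,s)$-rings. By Lemma \ref{lem:f}, for $m\ge m_0$ some basis of size $m$ is its own $2$-core. The rings are in bijection with the bases having that core. With weights, the inclusion-exclusion behind \eqref{eq:Tkm} gives
\[\sum_s\mathcal N_sz^s\prod_{a\in\{\ell,-\ell,0\}}\big(1-(s+1)I_2(e^az)\big)=z^m.\]
The symbol is even in $\ell$. It differs from $(1-wI_2)^3$ by $-(2\cosh\ell-2)wz(1-wz)$ and by finitely many monomials of order at least $1$ with coefficients $O(\ell^2)$. So $r_s=\mathcal N_s\,m!/s!$ satisfies $(Q_2r)_s=O(\ell^2s^{-1/2}M_s)$ for $s>m$.

Since $M_m=O(m)$ and $\sum_{s\le n}\ell^2\sqrt s=O(1)$, iterating \eqref{eq:modes} gives $M_n=O(mE_n/E_m)$. That is, $t_m\mathcal N_n=O(mt_n)$. Hence $O(mn^{-3}t_n)$ bases have a member of size $m$ with $d_1-d_2>3n^{3/4}\log n$. We conclude by summing over $m$ and using symmetry.
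\end{proof}

\begin{lemma}\label{lem:unif}
The measure $\frac1n\sum\delta_{(i,s/n,h/s)}$, summed over the single steps of the chain, converges in probability to the uniform probability on $\{1,2,3\}\times[0,1]^2$.
\end{lemma}

\begin{proof}
Let $F$ be continuous with $\int_0^1e^{F(i,\tau,y)}dy\le1$ for all $i,\tau$. Give a single step the score $F(i,s/n,h/s)$ and a double step the score $1$. We claim that, for every $\varepsilon>0$, the total score is at most $\varepsilon n$ with high probability.

Fix $L$ and $1\le l\le L+1$. Give an $(s,s+l)$-ring the weight $e^b$, where $b$ is the largest score of a sequence of steps producing it. Only $O_L(s^{l-1})$ sequences have a double step or a shift within $l$ of an end of its range.

In any other sequence, each point $p$ added in direction $i$ satisfies $p_j\ge d_j$ for $j\ne i$, where $d$ is the offset of the ring. So steps in different directions commute, and we can sort them by direction without changing the ring. Sorting changes each size and shift by at most $l$, so it changes the score by $o(1)$ as $s\to\infty$. There are at most $(L+2)^2$ sorted words of directions. For each of them, the sum over shifts is a product of Riemann sums, and is at most $(1+o(1))s^l$. So the total weight is at most $2(L+2)^2(s+l)!/s!$ for $s\ge s_0(L,F)$.

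From its first member of size $m\ge s_0$ onwards, cut the chain into blocks adding $L$ or $L+1$ points, the last block being possibly shorter. There are at most $2^{n/L+1}$ patterns of block lengths. Since $u_m=O(u_n)$,
\[\EE\,e^{\text{score}}\le\frac C{t_n}\sum_{m\le n}t_m\frac{n!}{m!}\big(4(L+2)^2\big)^{n/L+1}\le Cn\big(4(L+2)^2\big)^{n/L+1}.\]
For $L$ large, Markov's inequality proves the claim.

Taking $F=0$ shows that there are $o(n)$ double steps. Next let $\varphi$ be continuous with $|\varphi|\le1$ and $\int_0^1\varphi(i,\tau,y)\,dy=0$. Taking $F=\pm\delta\varphi-\delta^2$ with $\delta$ small shows that the integral of $\varphi$ against our measure tends to $0$. It remains to identify the marginal in $(i,\tau)$. The chain starts at size $o(n)$ by Theorem \ref{thm:cores}, so this marginal is uniform in the limit by Lemma \ref{lem:centre}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:shape}]
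By Lemma \ref{lem:centre}, the single step $(i,s,h)$ adds a point $p$ with
\[p/n=(1-\tau)(\tfrac13,\tfrac13,\tfrac13)+\tau\big(y\be_{i+1}+(1-y)\be_{i+2}\big)+o(1),\qquad\tau=s/n,\quad y=h/s.\]
By Lemma \ref{lem:unif}, the limit is the law of this point for uniform $(i,\tau,y)$. In these coordinates, $\tau$ is $1$ minus three times the smallest coordinate of the point, and the uniform probability on the triangle has density $2\tau$. The result follows.
\end{proof}

\subsection{Permuton limit}

\begin{proof}[Proof of Theorem \ref{thm:permuton}]
We work in $Av((12,12),(312,231))$, and exchange the last two coordinates at the end. By \cite[Theorem 1.1 and Section 3]{Sch}, this class is mapped bijectively to bases by sending each point $X$ to the point $p$ with
\[p_i=\#\{X':X'_i>X_i,\ X'_{i+1}<X_{i+1}\}.\]

Take two elements of the class, of sizes $s$ and $j$. Insert the second into the first as a block: above all old points in coordinate $i$, below them in coordinate $i+1$, and at ranks $h+1,\ldots,h+j$ in coordinate $i+2$. By the formula for $p_i$, the image is the sum of the two bases in direction $i$ with shift $h$.

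The result stays in the class. It clearly avoids $(12,12)$. In an occurrence of $(312,231)$ using old and new points, the point highest in coordinate $i$ and the point lowest in coordinate $i+1$ would be distinct and new. The old point would lie between them in coordinate $i+2$, which is impossible. So the $3$-permutation of a basis is built by performing these insertions along its chain.

By Skorokhod's representation, we may argue with a deterministic sequence of chains satisfying the conclusion of Lemma \ref{lem:unif}. Follow a point added by a single step with $(i,s/n,h/s)\to(i,\tau,y)$ and $\tau>0$. Its initial ranks divided by $n$ tend to $\tau\xi$, where $(\xi_i,\xi_{i+1},\xi_{i+2})=(1,0,y)$. Its rank in coordinate $l$ is not changed by later steps in direction $l$. It goes up by one at each single step in direction $l-1$, and at each single step in direction $l-2$ whose shift is below the rank.

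The rank is a $1$-Lipschitz function of the current size. Rescale both by $n$, and let $\varrho$ be any subsequential limit. The graph of $t\mapsto\varrho(t)/t$ has measure zero, so Lemma \ref{lem:unif} gives
\[\varrho(t)=\tau\xi_l+\int_\tau^t\Big(\frac13+\frac{\varrho(t')}{3t'}\Big)dt'.\]
The unique solution is $\varrho(t)=t/2+\tau^{2/3}(\xi_l-\frac12)t^{1/3}$. So the final ranks divided by $n$ tend to $\frac12+\tau^{2/3}(\xi_l-\frac12)$. Lemma \ref{lem:unif} and the extended continuous mapping theorem complete the proof, since exchanging the last two coordinates turns the cyclic shifts of $(1,0,y)$ into those of $(0,1,y)$.
\end{proof}

\section{Discussions}

\subsection{The constants}
By Theorem \ref{thm:main}, the rational recurrence \eqref{eq:arec} and the single value $t_n$ give $c$ with error $O(n^{1/4}e^{-\sqrt{12n}})$. So $O(d^2)$ terms of the sequence determine $c$ to within $10^{-d}$. We have not made the implied constants explicit, so we do not certify the digits predicted in \cite{EST}. We know no closed form for $c$, $c'$ or $\sigma$, and we have not proved that $c'\ne0$.

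\subsection{Related models}
Hartarsky's conjecture on bases of Frob\"ose percolation \cite[Section 7.2]{EST} is not addressed here. The recurrence for that model has two indices, and Lemma \ref{lem:modes} would need a bivariate replacement.

\end{document}
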